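\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An exponential crystal surface equation with facets]{Baire category approach to an exponential crystal surface equation with facets: global existence in every dimension}
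\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $u_t=\Delta e^{-\Delta_1u}$, where $\Delta_1$ is the $1$-Laplacian, describes the relaxation of a crystal surface with facets. We prove that it has a global weak solution for every periodic initial height of bounded variation. The result holds in every dimension and for every convex, positive, one-homogeneous surface tension, crystalline ones included. As in the known theory for the $p$-Laplacian with $1<p\le2$, the exponential acts on the absolutely continuous part of the chemical potential. On a facet the height does not determine this potential, and approximate solutions may oscillate in time. We show that the resulting defect can be moved into the singular part. When the time derivative of the adatom density is kept in the model, we exclude these oscillations and prove that the singular part lies on the zero set of the density.
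\end{abstract}

\keywords{Crystal surface relaxation, exponential Gibbs--Thomson law, $1$-Laplacian, facets, divergence-measure fields, Baire category}
\subjclass[2020]{35K67, 35K65, 35D30, 49Q20}

\maketitle

\section{Introduction}

\subsection{Background}
A crystal surface below its roughening temperature relaxes because atoms leave steps, diffuse over terraces and attach to other steps \cite{BCF}. In the continuum description the unknowns are the height $u$ and the adatom density $\rho$. We take both periodic, so that they are defined on $\om=\R^d/\Z^d$.

The leading part of the surface energy is the line energy of the steps,
\[
E(u)=\int_\om W(Du),\qquad W(\xi)=\max_{z\in K}z\cdot\xi .
\]
Here $K\subset\R^d$ is any compact convex set with $0$ in its interior. The unit ball gives the total variation, and the cube gives the bond-counting energy $W(\xi)=\sum_i|\xi_i|$. Other periods are covered by dilating $K$.

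The chemical potential is the first variation of $E$, and the Gibbs--Thomson law says that $\rho$ is its exponential. Together with Fick's law this gives
\begin{equation}\label{sys}
\partial_t(u+\alpha\rho)=\Delta\rho,\qquad \rho=e^{-\dv z},\qquad z\in\partial W(\nabla u).
\end{equation}
The constant $\alpha\ge0$ accounts for the mass stored in the adatoms. The usual quasi-static model has $\alpha=0$. For the total variation it reads
\begin{equation}\label{tv}
u_t=\Delta e^{-\Delta_1u},\qquad \Delta_1u=\dv\frac{\nabla u}{|\nabla u|}.
\end{equation}
Exponential equations of this kind also arise from broken-bond jump processes \cite{MW}.

If $e^{s}$ is replaced by $1+s$, then \eqref{tv} becomes the $H^{-1}$ gradient flow of $E$, which is well posed by convexity; see \cite{GG,GK}. With the exponential kept, the existence theory concerns $u_t=\Delta e^{-\Delta_pu}$ with $p>1$. For $p=2$, global solutions were obtained by Liu and Xu \cite{LX} and by Gao, Liu and Lu \cite{GLL}, and small data were treated in \cite{GM,LS}. Price and Xu \cite{PX} proved global existence for $1<p\le2$. In these large-data results $-\Delta_pu$ is a measure, and only its absolutely continuous part is exponentiated. Xu \cite{Xu1,Xu2} allowed the sum of a $1$-Laplacian and a $p$-Laplacian in time-independent problems.

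For \eqref{tv} itself, Liu, Lu, Margetis and Marzuola \cite{LLMM} gave a formal description of facet motion in one dimension. Craig, Liu, Lu, Marzuola and Wang \cite{CLLMW} developed a numerical method, and posed the open problem of defining weak solutions of \eqref{tv} and proving that they exist. We know of no existence theorem in the physical dimension $d=2$ or in higher dimensions.

Our main result is that \eqref{sys} with $\alpha=0$ has a global weak solution for every $d$, every $K$ and every $u^0\in BV(\om)$; see Theorem \ref{main}. The notion of solution is the counterpart for $p=1$ of the one in \cite{LX,GLL,PX}. The solution satisfies the energy inequality and converges to a flat surface. For $\alpha>0$ we obtain global solutions with a stronger property: the singular part of the chemical potential is concentrated on $\{\rho=0\}$; see Theorem \ref{main2}. For $\alpha=0$ we prove this additional property only away from facets. We make no claim of uniqueness.

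\subsection{Formal observations}\label{formal}
Let $\alpha=0$ and $\mu=-\dv z=\log\rho$. Multiplying the equation by $\mu$ gives
\[
\frac{\mathrm d}{\mathrm dt}E(u)=-I(\rho),\qquad I(\rho):=4\int_\om|\nabla\sqrt\rho|^2\dd x .
\]
Since $z$ is bounded, testing $\mu=-\dv z$ with functions of $\mu$ controls the large values of $\rho$ by $I(\rho)$. For the negative part of $\mu$ there is only the $L^1$ bound that follows from $\int_\om\mu\dd x=0$. One should therefore expect
\begin{equation}\label{law}
-\dv z=\log\rho-\nu,\qquad \nu\ge0\ \text{ a singular measure}.
\end{equation}

A valley shows why $\nu$ is needed. Let $d=1$ and $K=[-1,1]$, and let $[-L/2,L/2]$ be a facet at a local minimum of $u$. Across the facet $z$ increases from $-1$ to $1$. If the facet moves rigidly, then $\rho$ is a nonnegative quadratic polynomial on it, equal to $1$ at both ends. Hence $\rho\ge(2x/L)^2$, and the integral of $\log\rho$ over the facet is at least $-2L$. For $L<1$ this forces $\nu\ne0$.

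The difficulty specific to $p=1$ is compactness in time. No estimate on $\partial_t\rho$ is available. For $p>1$ the potential $-\Delta_pu$ is determined by $u$, and for $1<p\le 2$ the compactness of $\rho$ can be recovered \cite{PX}. On a facet, however, many potentials belong to the same height, and an approximating sequence may switch rapidly among them. If bars denote weak limits, Jensen's inequality gives only
\begin{equation}\label{jensen}
\log\overline\rho+\dv\overline z\ge0 .
\end{equation}
The left side may have an absolutely continuous part, so \eqref{law} does not follow.

\subsection{Overview of the method and related work}
In Section \ref{sec2} we first give a meaning to $z\in\partial W(\nabla u)$ when $Du$ and $\dv z$ are both measures. We approximate $u$ from below, in the spirit of the one-sided pairing of Scheven and Schmidt \cite{SS}. We then pass to the limit in an implicit Euler scheme. Oscillations in time are recorded by a Young measure with values in a function space, a device used for nonconvex gradient flows by Rossi and Savar\'e \cite{RS}. At almost every time, the limit density turns out to be an average of densities that satisfy \eqref{law} exactly.

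In Section \ref{sec3} we keep $u$ and $\overline\rho$ and replace $\overline z$ by another field. Where \eqref{jensen} is strict, one of the averaged states has a larger chemical potential. By Smirnov's theorem \cite{Sm}, the difference of the two fields contains a family of curves that end in this region. Moving the defect a short distance along these curves places it on a null set and preserves the constraint $z\in\partial W(\nabla u)$. It follows that a generic admissible field satisfies \eqref{law}. The last step uses the continuity points of a function of Baire class one, as is customary for differential inclusions \cite{Ki}. Our function is $\int_\om e^{-\nu_\ac}\dd x$, the energy used for $p=2$ in \cite{GLL}.

For $\alpha>0$ we show instead that $u+\alpha\rho$ determines both $u$ and $\rho$. This plays the role of Luckhaus's compactness argument for the Stefan problem with surface tension \cite{Lu}.

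\section{Time discretization and averaged solution}\label{sec2}

\subsection{Preliminaries}
Integrals without a domain are over $\om$ with respect to Lebesgue measure. We put
\[
R=\max_{z\in K}|z|,\qquad X=W^{1,1}(\om)\cap L^\infty(\om),\qquad T_Ms=\max\{-M,\min\{s,M\}\}.
\]
We fix radial mollifiers $\eta_\delta$. For a measure $\nu$, we denote by $\nu_\ac$ the density of its absolutely continuous part and by $\nu_s$ its singular part. For $u\in BV(\om)$ we write $\nabla u=(Du)_\ac$. Standard facts on $BV$ functions can be found in \cite{AFP}.

For any distribution $u$ we set
\[
E(u)=\sup\{-\langle u,\dv z\rangle:\ z\in C^\infty(\om;K)\}.
\]
This is finite exactly on $BV(\om)$, where it equals $\int W(Du)$. The functional $E$ is subadditive and lower semicontinuous, does not increase under mollification or truncation, and satisfies $E(u)=\int_\R E(\one_{\{u>s\}})\dd s$. We put $I(\rho)=+\infty$ if $\sqrt\rho\notin H^1(\om)$. Then $I$ is convex and lower semicontinuous on the cone $L^1_+$ of nonnegative integrable functions. The set
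\[
\cB=\{z\in L^\infty(\om;\R^d):\ z\in K\text{ a.e.}\}
\]
always carries the weak-$*$ topology, in which it is compact and metrizable.

Suppose that $z\in\cB$, $f\in L^1(\om)$ and $\nu:=f+\dv z\ge0$ in distributions. Then $\nu$ is a measure of mass $\int f$. For $\psi\in X$ we define
\[
\langle\nu,\psi\rangle:=\int(f\psi-z\cdot\nabla\psi)=\lim_{\delta\to0}\int_\om\psi*\eta_\delta\dd\nu .
\]
By Fatou's lemma,
\begin{equation}\label{pos}
\langle\nu,\psi\rangle\ge\int\psi\,\nu_\ac\ge0\qquad\text{for } 0\le\psi\in X .
\end{equation}
Since $\nu$ vanishes on $\mathcal H^{d-1}$-null sets \cite{CF}, $\langle\nu,\psi\rangle$ is the $\nu$-integral of the precise representative of $\psi$. We use this fact only to interpret Definition \ref{triple}.

Let $w\in BV(\om)\cap L^\infty(\om)$. A \emph{lower approximation} of $w$ is a uniformly bounded sequence $v_j\in X$ such that
\[
v_j\le w,\qquad v_j\to w\ \text{ in }L^1,\qquad E(v_j)\to E(w).
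\]
One-sided approximations of this type go back to \cite{CDLP}. We include a proof of the version we need.

\begin{lem}\label{lower}
Every $w\in BV(\om)\cap L^\infty(\om)$ has a lower approximation with $|v_j|\le\|w\|_\infty$.
\end{lem}

\begin{proof}
\emph{Step 1. Sets.} Let $w=\one_A$, and put $g_\delta=(2w*\eta_\delta-1)_+$ and $h_\delta=\min\{2w*\eta_\delta,1\}$. Both converge to $w$ in $L^1$, and
\[
E(g_\delta)+E(h_\delta)=2E(w*\eta_\delta)\le2E(w).
\]
So $E(g_\delta)\to E(w)$ by lower semicontinuity.

On the reduced boundary of $A$ we have $w*\eta_\delta\to1/2$, hence $\int_\om g_\delta\dd|Dw|\to0$. Since $D(wg_\delta)=w\nabla g_\delta\dd x+g_\delta Dw$ and $wg_\delta\to w$, we get $E(w)\le\liminf\int_AW(\nabla g_\delta)$. Therefore $\int_{\om\setminus A}|\nabla g_\delta|\to0$, and $q_\delta:=(1-w)g_\delta$ tends to $0$ in the norm of $BV$.

Let $\eps_\delta=\|q_\delta\|_{BV}^{1/2}+\delta$. By the coarea formula there is $s\in(0,\eps_\delta)$ such that $S=\{q_\delta>s\}$ has volume and perimeter at most $\eps_\delta$. For small $\delta$, almost every point of $S$ is the center of a small ball that is exactly half filled by $S$. By the relative isoperimetric inequality and Vitali's covering lemma, $S$ is covered, up to a null set, by balls whose radii satisfy $\sum r_i^{d-1}\le C\eps_\delta$. A sum of cutoff functions then gives $\zeta_\delta\ge\one_S$ with $\|\zeta_\delta\|_{W^{1,1}}\le C\eps_\delta$. The functions $(g_\delta-\eps_\delta-\zeta_\delta)_+$ lie between $0$ and $w$ and form a lower approximation.

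\emph{Step 2. Functions.} After adding $\|w\|_\infty$, it suffices to approximate $w\ge0$ by nonnegative functions. Given $\eps>0$, the coarea formula provides $s\in(0,\eps)$ such that the sets $A_i=\{w>s+i\eps\}$, $i\ge1$, satisfy $\eps\sum_iE(\one_{A_i})\le E(w)$. The finite sum $\eps\sum_i\one_{A_i}$ lies between $w-2\eps$ and $w$. Apply Step 1 to each $A_i$, use the subadditivity and lower semicontinuity of $E$, and take a diagonal sequence.
\end{proof}

\begin{defn}\label{CH}
A field $z\in\cB$ is a \emph{Cahn--Hoffman field} of $u\in BV(\om)$ if
\begin{equation}\label{gap}
\int\big(W(\nabla v_j)-z\cdot\nabla v_j\big)\to0
\end{equation}
for every $M>0$ and every lower approximation $v_j$ of $T_Mu$. For $f\in L^1(\om)$, we denote by $\cZ(u,f)$ the set of Cahn--Hoffman fields of $u$ with $f+\dv z\ge0$.
\end{defn}

The integrand in \eqref{gap} is nonnegative and affine in $z$. This has a consequence that we will need in Section \ref{sec3}:
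\begin{equation}\label{mix}
\begin{gathered}
\text{if $z,z'$ are Cahn--Hoffman fields of $u$ and $\lambda:\om\to[0,1]$ is measurable,}\\
\text{then $z+\lambda(z'-z)$ is a Cahn--Hoffman field of $u$.}
\end{gathered}
\end{equation}

\begin{lem}\label{char}
Let $u\in BV(\om)$, $z\in\cB$, $f\in L^1(\om)$ and $\nu=f+\dv z\ge0$.

\textup{(i)} We have $z\in\cZ(u,f)$ if and only if
\begin{equation}\label{vi}
E(T_Mu)\le\int z\cdot\nabla v+\int f\,(T_Mu-v)\quad\text{for all $M>0$ and all $v\in X$ with $v\le T_Mu$}.
\end{equation}

\textup{(ii)} If $z\in\cZ(u,f)$, then $z\in\partial W(\nabla u)$ a.e.
\end{lem}

\begin{proof}
Let $w=T_Mu$ and let $v_j$ be a lower approximation of $w$.

(i) If \eqref{vi} holds, then $\liminf\int z\cdot\nabla v_j\ge E(w)$, which gives \eqref{gap}. Conversely, let $z\in\cZ(u,f)$, and let $v\in X$ with $v\le w$. We have
\[
E(v_j\vee v)=E(v_j)+E(v)-E(v_j\wedge v),\qquad v_j\wedge v\to v .
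\]
Hence $v_j\vee v$ is also a lower approximation of $w$, and $\int z\cdot\nabla(v_j\vee v)\to E(w)$. Letting $j\to\infty$ in $\langle\nu,(v_j\vee v)-v\rangle\ge0$ gives \eqref{vi}.

(ii) Take $|v_j|\le M$, put $w_j=w*\eta_{1/j}$, and let $0\le\varphi\in C^\infty(\om)$. The functions $\psi_j=\varphi(v_j-w_j)$ tend to $0$ in measure, and $|\psi_j|\le2M\varphi$. Mollifying $\psi_j$, we find
\[
\int z\cdot\nabla\psi_j\le\int(f-\nu_\ac)\psi_j+2M\int_\om\varphi\dd\nu_s .
\]
Thus $\limsup\int\varphi\,z\cdot(\nabla v_j-\nabla w_j)\le2M\int_\om\varphi\dd\nu_s$. By \eqref{gap} and lower semicontinuity,
\[
\liminf\int\varphi\,z\cdot\nabla v_j\ge\int\varphi\,W(\nabla w).
\]
Splitting $Dw$ into its two parts gives
\[
\limsup\int\varphi\,z\cdot\nabla w_j\le\int\varphi\,z\cdot\nabla w+R\int_\om\varphi\dd|(Dw)_s| .
\]
So the nonnegative measure $(W(\nabla w)-z\cdot\nabla w)\dd x$ is bounded by a singular measure, and it vanishes. Letting $M\to\infty$, we get $z\cdot\nabla u=W(\nabla u)$ a.e.
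\end{proof}

\begin{remark}
Definition \ref{CH} extends the usual conditions. If $u\in W^{1,1}(\om)$ and $z\in\partial W(\nabla u)$ a.e., then \eqref{vi} follows from \eqref{pos}. If $\dv z\in L^1(\om)$, then \eqref{vi} with $f=-\dv z$ amounts to $E(T_Mu)=-\int T_Mu\,\dv z$. This is the standard condition expressed through Anzellotti's pairing \cite{An}.
\end{remark}

We can now formulate the Gibbs--Thomson law.

\begin{defn}\label{triple}
We call $(u,\rho,z)$ a \emph{Gibbs--Thomson triple} if
\[
u\in BV(\om),\qquad \sqrt\rho\in H^1(\om),\qquad \log\rho\in L^1(\om),\qquad z\in\cZ(u,\log\rho),
\]
and the measure $\nu=\log\rho+\dv z$ is concentrated on a Lebesgue null set. In particular,
\[
\rho=e^{(-\dv z)_\ac}\quad\text{a.e.}
\]
The triple is \emph{sharp in} an open set $U$ if $\langle\nu,\varphi\min\{\rho,1\}\rangle=0$ for all $\varphi\in C_c^\infty(U)$. It is \emph{sharp} if this holds for $U=\om$.
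\end{defn}

Sharpness says that $\nu$ is concentrated on $\{\rho=0\}$. By \eqref{pos} it is equivalent to the single identity $\langle\nu,\min\{\rho,1\}\rangle=0$. Since $\rho>0$ a.e., this identity already implies $\nu_\ac=0$.

\subsection{Euler scheme}
Fix $\alpha\ge0$ and define
\[
F(u,\rho)=E(u)+\alpha\int G(\rho),\qquad G(s)=s\log s-s+1 .
\]
For $\alpha=0$ we read $F=E$. The data are
\begin{equation}\label{data}
u^0\in BV(\om),\qquad\rho^0\in L^1_+,\qquad F_0:=F(u^0,\rho^0)<\infty .
\end{equation}
When $\alpha=0$ the function $\rho^0$ plays no role, and we take $\rho^0=1$.

For an integer $k\ge1$ let $\tau=1/k$ and $e_k(s)=\exp(T_ks)$. The admissible potentials form the set
\[
\cK=\{\mu\in H^1(\om):\ \mu=-\dv z\text{ for some }z\in\cB\}.
\]
It is closed and convex, contains $0$, and consists of functions of mean zero. We start from $u_k^0=u^0*\eta_{1/k}$ and from the truncation $\rho_k^0$ of $\rho^0$ to $[e^{-k},e^k]$. Then $F(u_k^0,\rho_k^0)\le F_0$.

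\begin{prop}\label{euler}
For $n\ge1$ there are $u_k^n\in BV(\om)\cap H^{-1}(\om)$, $\mu_k^n\in\cK$ and $z_k^n\in\cZ(u_k^n,\mu_k^n)$ with $\mu_k^n=-\dv z_k^n$ such that, setting $\rho_k^n=e_k(\mu_k^n)$,
\begin{gather}
(u_k^n+\alpha\rho_k^n)-(u_k^{n-1}+\alpha\rho_k^{n-1})=\tau\dv(\rho_k^n\nabla\mu_k^n),\label{step}\\
F(u_k^n,\rho_k^n)+\tau\int\rho_k^n|\nabla\mu_k^n|^2\le F(u_k^{n-1},\rho_k^{n-1}).\label{stepE}
\end{gather}
\end{prop}

\begin{proof}
Write $(\hat u,\hat\rho)$ for the previous step. Given $\theta\in L^2(\om)$, put $a=e_k(\theta)$. By Stampacchia's theorem there is a unique $\mu\in\cK$ with
\begin{equation}\label{stamp}
\tau\int a\nabla\mu\cdot\nabla(\zeta-\mu)\ge\langle\hat u+\alpha\hat\rho-\alpha a,\zeta-\mu\rangle\qquad\text{for all }\zeta\in\cK .
\end{equation}
The choice $\zeta=0$ bounds $\mu$ in $H^1$ independently of $\theta$. If $a'$ and $\mu'$ correspond to $\theta'$, adding the two inequalities gives
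\[
\tau e^{-k}\|\nabla(\mu'-\mu)\|_2\le\tau\|(a'-a)\nabla\mu\|_2+C\alpha\|a'-a\|_2 .
\]
So $\theta\mapsto\mu$ is continuous on $L^2(\om)$ and has precompact range. By Schauder's theorem it has a fixed point $\mu=-\dv z$, with $z\in\cB$.

Put $\rho=e_k(\mu)$ and define $u\in H^{-1}(\om)$ by \eqref{step}. Then \eqref{stamp} says that $\langle u,\zeta\rangle\le\langle u,\mu\rangle$ for all $\zeta\in\cK$. With $u_\delta=u*\eta_\delta$, this yields
\begin{equation}\label{sat}
E(u)\le\langle u,\mu\rangle=\lim_{\delta\to0}\int z\cdot\nabla u_\delta\le E(u).
\end{equation}
Hence $u\in BV(\om)$, and $W(\nabla u_\delta)-z\cdot\nabla u_\delta\to0$ in $L^1$. Integrating over $\{|u_\delta|<M\}$ gives $E(T_Mu_\delta)\le\int\mu\,T_Mu_\delta+o(1)$. Therefore $E(T_Mu)\le\int\mu\,T_Mu$, which is \eqref{vi} with $f=\mu$. So $z\in\cZ(u,\mu)$.

Mollification also shows $\langle\hat u,\mu\rangle\le E(\hat u)$. Since $e^{-k}\le\hat\rho\le e^k$, we have pointwise
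\[
\mu(\rho-\hat\rho)\ge(\rho-\hat\rho)\log\rho\ge G(\rho)-G(\hat\rho).
\]
Testing \eqref{step} with $\mu$ and using \eqref{sat}, we obtain \eqref{stepE}.
\end{proof}

The next estimates come from testing the constitutive relation with functions of the potential, as in \cite{PX}. The logarithmic gain in \eqref{est2} will prevent concentration in time.

\begin{lem}\label{est}
Let $\mu\in\cK$, $\rho=e_k(\mu)$, $\ell=(\log\rho)_+$ and $D=\int\rho|\nabla\mu|^2$. Then
\begin{gather}
I(\rho)\le D,\qquad \tfrac14\|\mu\|_1^2\le\int\mu_+^2\le R\sqrt D,\label{est1}\\
\int\rho(1+\ell)^2\le16R^2D+8e .\label{est2}
\end{gather}
\end{lem}

\begin{proof}
The first bound is the chain rule. Since $\mu$ has mean zero, $\|\mu\|_1=2\|\mu_+\|_1\le2\|\mu_+\|_2$. Write $\mu=-\dv z$ with $z\in\cB$. As $\rho\ge1$ on $\{\mu>0\}$, we get $\int\mu_+^2=\int z\cdot\nabla\mu_+\le R\sqrt D$.

Let $Q$ be the left side of \eqref{est2}. The product $\rho\ell$ is a Lipschitz function of $\mu$, so
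\[
\int\rho\ell^2\le\int\mu\rho\ell=\int z\cdot\nabla(\rho\ell)\le R\int\rho(1+\ell)|\nabla\mu|\le R\sqrt{DQ}.
\]
Since $\rho(1+\ell)^2\le4\rho\ell^2+4e$, we have $Q\le4R\sqrt{DQ}+4e$, and \eqref{est2} follows.
\end{proof}

\subsection{Stability of the Gibbs--Thomson law at a fixed time}
The following proposition shows that nothing is lost in the space variable as long as the dissipation stays bounded.

\begin{prop}\label{stable}
Let $u_k\in BV(\om)$, $\mu_k=-\dv z_k\in\cK$, $z_k\in\cZ(u_k,\mu_k)$ and $\rho_k=e_k(\mu_k)$. Assume that, as $k\to\infty$,
\[
u_k\to u\ \text{ and }\ \rho_k\to\rho\ \text{ in }L^1,\qquad z_k\to z\ \text{ in }\cB,\qquad\int\rho_k|\nabla\mu_k|^2\to D<\infty,
\]
with $u\in BV(\om)$. Then $(u,\rho,z)$ is a sharp Gibbs--Thomson triple, and
\begin{equation}\label{bounds}
I(\rho)\le D,\qquad\tfrac14\|\log\rho\|_1^2\le R\sqrt D,\qquad\int\rho\le16R^2D+8e .
\end{equation}
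\end{prop}

We first prove that the sets $\cZ(u,f)$ have a closed graph.

\begin{lem}\label{closed}
Let $z_k\in\cZ(u_k,f_k)$. Assume that $z_k\to z$ in $\cB$, that $u_k\to u\in BV(\om)$ in $L^1$, that $f_k\to f\in L^1(\om)$ a.e., and that $(f_k)_+\to f_+$ in $L^1$. Then $z\in\cZ(u,f)$.
\end{lem}

\begin{proof}
By Fatou's lemma for the negative parts,
\begin{equation}\label{fatou}
\limsup\int f_k\psi_k\le\int f\psi\qquad\text{if } 0\le\psi_k\le C\text{ and }\psi_k\to\psi\text{ a.e.}
\end{equation}
Taking $\psi_k=\psi$ smooth, we get $f+\dv z\ge0$.

It remains to check \eqref{vi}. Let $w=T_Mu$. By Lemma \ref{lower} and \eqref{gap} there are $w_k\in X$ with
\[
|w_k|\le M,\qquad\|w_k-T_Mu_k\|_1\le\frac1k,\qquad\int\big(W(\nabla w_k)-z_k\cdot\nabla w_k\big)\le\frac1k .
\]
Along a subsequence, $w_k\to w$ a.e. Let $v\in X$ satisfy $v\le w-\eps$ for some $\eps>0$. The measure of $A_k=\{w_k\le v\}$ tends to $0$. Using \eqref{pos} for $(w_k-v)_+$, we get
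\begin{align*}
E(w_k\vee v)&\le\int z_k\cdot\nabla(w_k\vee v)+\frac1k+2R\int_{A_k}|\nabla v|\\
&\le\int z_k\cdot\nabla v+\int f_k\,(w_k-v)_++o(1).
\end{align*}
Lower semicontinuity and \eqref{fatou} give \eqref{vi} for this $v$. For general $v\le w$, apply the result to $v-\eps$ and let $\eps\to0$.
\end{proof}

In particular, each $\cZ(u,f)$ is a compact convex subset of $\cB$.

\begin{proof}[Proof of Proposition \ref{stable}]
We may assume that $\rho_k\to\rho$ a.e. Then $T_k\mu_k\to f:=\log\rho$ a.e., and \eqref{bounds} follows from Lemma \ref{est} by lower semicontinuity. In particular $f$ is finite a.e., so $\mu_k\to f$ a.e. The positive parts $(\mu_k)_+$ are bounded in $L^2$, hence converge in $L^1$. Lemma \ref{closed} gives $z\in\cZ(u,f)$.

Let $\nu=f+\dv z$, $b=\min\{\rho,1\}$ and $b_k=\min\{\rho_k,1\}$. We must show that $\langle\nu,b\rangle\le0$. The sequence $b_k$ is bounded in $H^1$ and converges to $b$ a.e. We truncate the difference as in \cite{BM}. For $\eps>0$,
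\[
\Big|\int z_k\cdot\nabla(b_k-b)\Big|\le\Big|\int\mu_k\,T_\eps(b_k-b)\Big|+R\|\nabla(b_k-b)\|_2\,\big|\{|b_k-b|>\eps\}\big|^{1/2}.
\]
The first term on the right is at most $C\eps$, and the second tends to $0$. Hence
\[
\int\mu_kb_k=\int z_k\cdot\nabla b_k\longrightarrow\int z\cdot\nabla b .
\]
On the other hand $\mu_kb_k\ge-1-e^{-k}|\mu_k|$, so Fatou's lemma gives $\int fb\le\liminf\int\mu_kb_k$. Thus $\langle\nu,b\rangle\le0$.
\end{proof}

\subsection{Existence of averaged solution}
Let $u_k(t),\rho_k(t),\mu_k(t),z_k(t)$ be the values of the $n$-th step for $t\in((n-1)\tau,n\tau]$, with $u_k(0)=u_k^0$ and $\rho_k(0)=\rho_k^0$. Put
\[
m_k=u_k+\alpha\rho_k,\qquad J_k=\rho_k\nabla\mu_k,\qquad D_k(t)=\int\rho_k(t)|\nabla\mu_k(t)|^2 .
\]
Summing \eqref{stepE} gives
\begin{equation}\label{energyk}
F(u_k(t),\rho_k(t))+\int_0^tD_k\dd s\le F_0\qquad\text{for all }t\ge0 .
\end{equation}
The mean of $m_k$ is constant in time, and $\alpha\int\rho_k$ is bounded by \eqref{energyk}. So all $u_k(t)$ lie in a fixed closed ball $\cU$ of $BV(\om)$. We give $\cU$ the topology of $L^1$, in which it is compact. Let $Y$ be the dual of $C^1(\om)$, and consider the Polish space
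\[
\Sigma=\cU\times L^1_+\times\cB\times[0,\infty),
\]
whose points we write as $(u',\rho',z',D')$.

\begin{thm}\label{averaged}
Let $\alpha\ge0$ and assume \eqref{data}. There exist $m\in C([0,\infty);Y)$, a function $\rho\ge0$ with $\sqrt\rho\in L^2_{\rm loc}([0,\infty);H^1(\om))$, and a measurable family $(\pi_t)_{t>0}$ of probability measures on $\Sigma$ with the following properties, where $\overline D(t)=\int_\Sigma D'\dd\pi_t$.

\textup{(i)} For all $t\ge0$,
\[
m(t)=u^0+\alpha\rho^0+\dv\int_0^t\nabla\rho\dd s .
\]

\textup{(ii)} For a.e.\ $t$, we have $\rho(t)=\int_\Sigma\rho'\dd\pi_t$ and $I(\rho(t))\le\overline D(t)$.

\textup{(iii)} For a.e.\ $t$ and $\pi_t$-a.e.\ point of $\Sigma$, $(u',\rho',z')$ is a sharp Gibbs--Thomson triple, \eqref{bounds} holds for $(\rho',D')$, and
\[
u'+\alpha\rho'=m(t),\qquad F(u',\rho')+\int_0^t\overline D\dd s\le F_0 .
\]
\end{thm}

\begin{proof}
\emph{Step 1. The conservation law.} Fix $t_*>0$. By \eqref{est2} and \eqref{energyk}, the sequence $\rho_k$ is uniformly integrable on $(0,t_*)\times\om$. For a measurable subset $S$ of this cylinder,
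\[
\iint_S|J_k|\le F_0^{1/2}\Big(\iint_S\rho_k\Big)^{1/2}.
\]
Hence $J_k$ is uniformly integrable too. Moreover $J_k=\nabla\rho_k$ a.e.\ outside $S_k=\{|\mu_k|>k\}$, and \eqref{est2} gives $\iint_{S_k}\rho_k\le t_*e^{-k}+Ck^{-2}$. So $J_k-\nabla\rho_k\to0$ in $L^1$. Along a subsequence, $\rho_k\rightharpoonup\rho$ and $J_k\rightharpoonup\nabla\rho$ in $L^1((0,t_*)\times\om)$ for every $t_*$.

The functions $m_k(t)$ are bounded in $L^1$, so they lie in a compact subset of $Y$. By \eqref{step},
\[
\|m_k(t)-m_k(s)\|_Y\le\int_s^{t+\tau}\|J_k(r)\|_1\dd r\qquad\text{for }s<t .
\]
By the Arzel\`a--Ascoli argument, a further subsequence converges in $Y$, locally uniformly in time, to a continuous curve $m$. Summing \eqref{step} and passing to the limit gives (i).

\emph{Step 2. The Young measure.} Let $P_k$ be the image of the measure $e^{-t}\dd t$ under
\[
t\mapsto\big(t,u_k(t),\rho_k(t),z_k(t),D_k(t)\big)\in[0,\infty)\times\Sigma .
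\]
If $D_k(t)\le L$, then Lemma \ref{est} bounds $\sqrt{\rho_k(t)}$ in $H^1$. So $\rho_k(t)$ lies in a compact subset of $L^1$ that depends only on $L$. The remaining times have measure at most $F_0/L$. Thus $(P_k)$ is tight, and a subsequence converges narrowly to a measure $P=e^{-t}\dd t\otimes\pi_t$. By lower semicontinuity,
\begin{equation}\label{Dlsc}
\int_0^s\overline D\dd t\le\liminf_{k\to\infty}\int_0^sD_k\dd t\qquad\text{for all }s>0 .
\end{equation}

For $\varphi\in C_c([0,\infty)\times\om)$, the function $e^t\int\varphi(t)\rho'$ is continuous on $[0,\infty)\times\Sigma$. By Step 1 it is uniformly integrable with respect to the measures $P_k$. Passing to the limit in its integral, we obtain $\rho(t)=\int_\Sigma\rho'\dd\pi_t$ for a.e.\ $t$.

\emph{Step 3. The support of $P$.} Let $(t,u',\rho',z',D')$ belong to the support of $P$. Every neighborhood of this point has positive $P_k$-measure for large $k$. So the point is the limit of $(t_k,u_k(t_k),\rho_k(t_k),z_k(t_k),D_k(t_k))$ for suitable times $t_k$. Proposition \ref{stable} shows that $(u',\rho',z')$ is a sharp triple satisfying \eqref{bounds}. The locally uniform convergence of $m_k$ gives $u'+\alpha\rho'=m(t)$. The energy inequality follows from \eqref{energyk} at $t_k$ and from \eqref{Dlsc} with $s\uparrow t$. This proves (iii).

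Finally, Jensen's inequality gives $I(\rho(t))\le\int_\Sigma I(\rho')\dd\pi_t\le\overline D(t)$. This completes (ii) and proves the regularity of $\sqrt\rho$.
\end{proof}

\section{Weak solution}\label{sec3}
The density in Theorem \ref{averaged} is only an average of densities that obey the Gibbs--Thomson law. We now show that it obeys the law itself.

\subsection{Conversion of the defect into a singular measure}\label{conv}
Time plays no role in this subsection.

\begin{prop}\label{baire}
Let $u\in BV(\om)$ and $f\in L^1(\om)$ with $\cZ(u,f)\ne\emptyset$. Assume the following.
\begin{itemize}
\item[(H)] Whenever $g\in L^1(\om)$ and $\{g<f\}$ has positive measure, there is a Cahn--Hoffman field $z'$ of $u$ such that $\dv z'$ is a measure and $(-\dv z')_\ac>g$ on a subset of $\{g<f\}$ of positive measure.
\end{itemize}
Then $f+\dv z$ is singular for all $z$ in a residual subset of $\cZ(u,f)$.
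\end{prop}

We recall Smirnov's decomposition \cite[Theorem C]{Sm}; see also \cite{PS}. An \emph{arc} is an injective Lipschitz curve $\gamma:[0,1]\to\om$. It defines a vector measure $[\gamma]$ by $\langle[\gamma],\varphi\rangle=\int_0^1\varphi(\gamma)\cdot\dot\gamma\dd s$. The total variation $|[\gamma]|$ is arclength on $\gamma$, and $\dv[\gamma]=\delta_{\gamma(0)}-\delta_{\gamma(1)}$.

Let $\xi$ be a finite vector measure whose divergence is a finite measure. Then there are a divergence-free measure $\xi_0$ and a finite positive measure $\Pi$ on the space of arcs such that
\begin{equation}\label{smirnov}
\xi=\xi_0+\int[\gamma]\dd\Pi(\gamma),\qquad|\xi|=|\xi_0|+\int|[\gamma]|\dd\Pi(\gamma).
\end{equation}
Moreover, the images of $\Pi$ under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$ are $(\dv\xi)_+$ and $(\dv\xi)_-$. The Euclidean statement applies to $\om$ through an isometric embedding of the flat torus in $\R^{2d}$.

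\begin{lem}\label{cut}
Let $\xi\in L^\infty(\om;\R^d)$ with $\dv\xi$ a measure, and let $\theta\in L^1_+$ satisfy $\theta\dd x\le(\dv\xi)_-$. Then there are measurable functions $\lambda_j:\om\to[0,1]$ such that
\[
\lambda_j\xi\to0\ \text{ in }L^1,\qquad\dv(\lambda_j\xi)=\sigma_j-\theta_j\dd x ,
\]
where $\sigma_j\ge0$ is singular, $0\le\theta_j\le\theta$, and $\theta_j\to\theta$ in $L^1$.
\end{lem}

\begin{proof}
Write $\theta\dd x=h\,(\dv\xi)_-$ with a Borel function $0\le h\le1$. Let $\Gamma_j$ be the closed null set of points of $\om$ with at least one coordinate in $2^{-j}\Z$. Let $\mathcal A_j$ be the set of arcs that meet $\Gamma_j$. For $\gamma\in\mathcal A_j$, let $s_j(\gamma)$ be the last parameter at which $\gamma$ lies in $\Gamma_j$, and let $\gamma_j$ be the restriction of $\gamma$ to $[s_j(\gamma),1]$. Define
\[
\xi_j=\int_{\mathcal A_j}h(\gamma(1))\,[\gamma_j]\dd\Pi(\gamma).
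\]
For $\gamma\in\mathcal A_j$ and $c\in[0,1]$ we have $|c[\gamma_j]|+|[\gamma]-c[\gamma_j]|=|[\gamma]|$. Together with \eqref{smirnov}, this gives
\[
|\xi_j|+|\xi-\xi_j|\le|\xi|\quad\text{as measures}.
\]
So $\xi_j$ is absolutely continuous, and equality holds a.e.\ in the Euclidean triangle inequality. Hence $\xi_j=\lambda_j\xi$ with $0\le\lambda_j\le1$.

The divergence of $\xi_j$ is the difference of two measures. The starting points of the $\gamma_j$ contribute a positive measure $\sigma_j$ on $\Gamma_j$. The end points contribute a measure $\theta_j\dd x\le h\,(\dv\xi)_-=\theta\dd x$.

For any arc and any $s<1$, the set $\gamma([s,1])$ is connected and has positive diameter, so it meets $\Gamma_j$ for all large $j$. Thus every arc belongs to $\mathcal A_j$ for large $j$, and the length of $\gamma_j$ tends to $0$. The total length $\int|[\gamma]|(\om)\dd\Pi$ is finite by \eqref{smirnov}. Dominated convergence now gives $\int\theta_j\to\int\theta$ and $\|\xi_j\|_1\to0$.
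\end{proof}

\begin{proof}[Proof of Proposition \ref{baire}]
For a finite measure $\nu\ge0$, the Lebesgue differentiation theorem gives
\begin{equation}\label{Phi}
\Phi(\nu):=\int e^{-\nu_\ac}=\lim_{j\to\infty}\int e^{-\nu*\eta_{1/j}} .
\end{equation}
Hence $z\mapsto\Phi(f+\dv z)$ is a pointwise limit of continuous functions on the compact metric space $\cZ(u,f)$. By Baire's theorem \cite[Theorem 24.14]{Ke}, its points of continuity form a residual set. Let $z$ be such a point, and put $\nu=f+\dv z$. We claim that $\nu_\ac=0$.

Suppose not. The function $g=(-\dv z)_\ac=f-\nu_\ac$ is then smaller than $f$ on a set of positive measure. Let $z'$ be given by (H), and put
\[
\xi=z'-z,\qquad g'=(-\dv z')_\ac,\qquad\theta=\min\{\nu_\ac,(g'-g)_+\}.
\]
Then $\theta$ is positive on a set of positive measure. Since $(\dv\xi)_\ac=g-g'$, we have $\theta\dd x\le(\dv\xi)_-$.

Apply Lemma \ref{cut} and set $z_j=z+\lambda_j\xi$. By \eqref{mix}, $z_j$ is a Cahn--Hoffman field of $u$. Also
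\[
f+\dv z_j=\nu-\theta_j\dd x+\sigma_j\ge0,
\]
because $\theta_j\le\nu_\ac$. Thus $z_j\in\cZ(u,f)$ and $z_j\to z$. But
\[
\Phi(f+\dv z_j)=\int e^{-\nu_\ac+\theta_j}\longrightarrow\int e^{-\nu_\ac+\theta}>\Phi(\nu).
\]
This contradicts the continuity at $z$.
\end{proof}

\subsection{Existence of weak solution}

\begin{defn}\label{weak}
Let $\alpha\ge0$ and assume \eqref{data}. A \emph{global weak solution} of \eqref{sys} consists of measurable functions $u,\rho,z$ on $(0,\infty)\times\om$ with the following properties.
\begin{itemize}
\item[(a)] The norm $\|u(t)\|_{BV}$ is essentially bounded, and $\sqrt\rho\in L^2_{\rm loc}([0,\infty);H^1(\om))$.
\item[(b)] For a.e.\ $t$, $(u(t),\rho(t),z(t))$ is a Gibbs--Thomson triple.
\item[(c)] For all $\varphi\in C_c^\infty([0,\infty)\times\om)$,
\[
\int_0^\infty\!\!\int_\om\big((u+\alpha\rho)\,\varphi_t-\nabla\rho\cdot\nabla\varphi\big)\dd x\dd t+\int_\om(u^0+\alpha\rho^0)\,\varphi(0)\dd x=0 .
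\]
\end{itemize}
\end{defn}

We can now state the existence theorem for the quasi-static model.

\begin{thm}\label{main}
Let $\alpha=0$, $d\ge1$ and $u^0\in BV(\om)$. Then \eqref{sys} has a global weak solution with $u\in C([0,\infty);L^1(\om))$ and $u(0)=u^0$. It has the following further properties.

\textup{(i)} For all $t\ge0$,
\[
E(u(t))+4\int_0^t\!\!\int_\om|\nabla\sqrt\rho|^2\dd x\dd s\le E(u^0).
\]

\textup{(ii)} For a.e.\ $t$, the density $\rho(t)$ is an average of densities of sharp triples with height $u(t)$.

\textup{(iii)} For a.e.\ $t$, the triple $(u(t),\rho(t),z(t))$ is sharp in every open set $U$ such that $W$ is differentiable at $\nabla u(t,x)$ for a.e.\ $x\in U$. For \eqref{tv}, these are the open sets in which $\nabla u(t)\ne0$ a.e.

\textup{(iv)} As $t\to\infty$, $u(t)$ converges in $L^1(\om)$ to the constant $\int u^0$.
\end{thm}

\begin{proof}
\emph{Step 1. The height.} Take $m,\rho,\pi_t$ from Theorem \ref{averaged}, and put $u=m$. Then $u(t)\in\cU$ for a.e.\ $t$, and by continuity for all $t$. The topologies of $Y$ and $L^1$ agree on the compact set $\cU$, so $u\in C([0,\infty);L^1(\om))$.

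Theorem \ref{averaged} gives conditions (a) and (c), property (ii), and the inequality in (i) for a.e.\ $t$. That inequality extends to all $t$ by lower semicontinuity. We also have $\int_0^\infty\overline D\dd t\le E(u^0)$.

\emph{Step 2. The Gibbs--Thomson law.} Fix a time $t$ at which $\overline D(t)<\infty$ and Theorem \ref{averaged}(ii),(iii) hold. Then $u'=u(t)$ for $\pi_t$-a.e.\ point. We choose a representative of $\rho'(x)$ that is jointly measurable on $\Sigma\times\om$, and put
\[
f=\log\rho(t),\qquad\overline f=\int_\Sigma\log\rho'\dd\pi_t,\qquad\overline z=\int_\Sigma z'\dd\pi_t\in\cB .
\]
By \eqref{bounds}, $\overline f\in L^1(\om)$. Jensen's inequality gives $\overline f\le f\le\rho(t)$, so $f\in L^1(\om)$.

The inequalities $\log\rho'+\dv z'\ge0$ and \eqref{vi} are affine in $(\log\rho',z')$. Averaging them and using Lemma \ref{char}(i), we obtain
\[
\overline z\in\cZ(u(t),\overline f)\subset\cZ(u(t),f).
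\]

Next we check (H). Let $S=\{g<f\}$ have positive measure. For a.e.\ $x\in S$ we have $e^{g(x)}<\int_\Sigma\rho'(x)\dd\pi_t$. So $\log\rho'(x)>g(x)$ with positive $\pi_t$-probability. By Fubini's theorem there is a sharp triple $(u(t),\rho',z')$ such that $\log\rho'>g$ on a subset of $S$ of positive measure. Since $\log\rho'=(-\dv z')_\ac$, this is (H).

Proposition \ref{baire} now provides $z\in\cZ(u(t),f)$ such that $f+\dv z$ is singular. In other words, $(u(t),\rho(t),z)$ is a Gibbs--Thomson triple.

\emph{Step 3. Measurability.} On a Borel set of times of full measure, Step 2 applies and the map $t\mapsto(u(t),\log\rho(t))\in\cU\times L^1(\om)$ is Borel. Consider the pairs $(t,z)$, with $t$ in this set, such that
\[
z\in\cZ(u(t),\log\rho(t)),\qquad\Phi(\log\rho(t)+\dv z)=1 .
\]
They form a Borel set by Lemma \ref{closed} and \eqref{Phi}. Its sections are nonempty by Step 2. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} gives a Lebesgue measurable selection $t\mapsto z(t)\in\cB$. By Pettis's theorem this selection is strongly measurable in $L^2$, so it defines a measurable function of $(t,x)$. This proves (b).

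\emph{Step 4. Proof of \textup{(iii)}.} Let $t$ be as in Step 2, and let $(u(t),\rho',z')$ be a sharp triple. By Lemma \ref{char}(ii), $z(t)=z'$ a.e.\ in $U$. So the two divergences agree in $U$, and the same is true of their absolutely continuous and singular parts. The two triples therefore coincide in $U$.

\emph{Step 5. Proof of \textup{(iv)}.} Take $v=-M$ in \eqref{vi} for the triple $(u(t),\rho',z')$. With \eqref{bounds}, this gives
\[
E(T_Mu(t))\le2M\|\log\rho'\|_1\le4M(R^2D')^{1/4}.
\]
Hence $E(T_Mu(t))^4\le(4M)^4R^2\,\overline D(t)$, and the right side is integrable on $(0,\infty)$. By \eqref{bounds} we also have
\[
\|\nabla\rho(t)\|_1\le I(\rho(t))^{1/2}\Big(\int\rho(t)\Big)^{1/2}\le C\big(\overline D(t)^{1/2}+\overline D(t)\big).
\]
So $\sup_{0\le s\le1}\|u(t+s)-u(t)\|_Y\to0$ as $t\to\infty$.

Suppose that $t_j\to\infty$ and $u(t_j)\to u_\infty$ in $\cU$. Then $u(t_j+s)\to u_\infty$ in $L^1$ for each $s\in[0,1]$. By Fatou's lemma,
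\[
E(T_Mu_\infty)^4\le\liminf_{j\to\infty}\int_0^1E(T_Mu(t_j+s))^4\dd s=0\qquad\text{for all }M .
\]
Thus $u_\infty$ is constant, and its value is $\int u^0$ by conservation of mass. Since $\cU$ is compact, (iv) follows.
\end{proof}

\begin{remark}\label{limits}
Definition \ref{weak}, like the definitions for $p>1$ in \cite{GLL,PX}, does not prescribe where the singular part lies. On a facet, the measure produced in Section \ref{conv} may charge the set $\{\rho>0\}$. It then records oscillations of the approximating densities in time. We do not know whether such oscillations actually occur, or whether for $\alpha=0$ there is always a solution that is sharp on the facets as well.
\end{remark}

\subsection{Sharp solution for the model with adatom mass}
For $\alpha>0$ the oscillations of Remark \ref{limits} cannot occur, because the conserved quantity determines the state.

\begin{lem}\label{rigid}
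Let $\alpha>0$, and let $(u_i,\rho_i,z_i)$, $i=1,2$, be sharp Gibbs--Thomson triples with $u_1+\alpha\rho_1=u_2+\alpha\rho_2$. Then $\rho_1=\rho_2$ and $u_1=u_2$.
\end{lem}

\begin{proof}
Let $\nu_i=\log\rho_i+\dv z_i$. Since $\rho_i\in W^{1,1}(\om)$, the function $\psi=\min\{(\rho_2-\rho_1)_+,1\}$ belongs to $X$. It satisfies $0\le\psi\le\min\{\rho_2,1\}$. By sharpness and \eqref{pos}, $\langle\nu_2,\psi\rangle=0\le\langle\nu_1,\psi\rangle$. Therefore
\[
\int(\log\rho_2-\log\rho_1)\psi\le\int(z_2-z_1)\cdot\nabla\psi
=-\frac1\alpha\int_{\{0<\rho_2-\rho_1<1\}}(z_2-z_1)\cdot(\nabla u_2-\nabla u_1).
\]
The right side is nonpositive by Lemma \ref{char}(ii) and the monotonicity of $\partial W$. The integrand on the left is positive on $\{\rho_2>\rho_1\}$ and zero elsewhere. So $\rho_2\le\rho_1$ a.e. Exchanging the indices finishes the proof.
\end{proof}

\begin{thm}\label{main2}
Let $\alpha>0$ and $d\ge1$, and assume \eqref{data}. Then \eqref{sys} has a global weak solution such that, for a.e.\ $t$, the triple $(u(t),\rho(t),z(t))$ is sharp and
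\[
F(u(t),\rho(t))+4\int_0^t\!\!\int_\om|\nabla\sqrt\rho|^2\dd x\dd s\le F(u^0,\rho^0).
\]
\end{thm}

\begin{proof}
Take $m,\rho,\pi_t$ from Theorem \ref{averaged}, and put $u=m-\alpha\rho$ and $z(t)=\int_\Sigma z'\dd\pi_t$. For a.e.\ $t$, Lemma \ref{rigid} shows that $(u',\rho')$ is constant $\pi_t$-a.e. Hence it equals $(u(t),\rho(t))$.

The set $\cZ(u(t),\log\rho(t))$ is compact and convex. The sharpness condition is affine and continuous in $z$. So $(u(t),\rho(t),z(t))$ is a sharp triple. Conditions (a) and (c) and the energy inequality follow from Theorem \ref{averaged}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Lu} S. Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature, \emph{European J. Appl. Math.} 1 (1990), 101--111.
\end{thebibliography}

\end{document}
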